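# Sharp Bounds on Davenport–Schinzel Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klazar extended the Davenport–Schinzel problem from sequences to trees. One asks for the largest properly colored tree, with $n$ colors and no two-colored subdivided claw, in which no path contains a given pattern $u$. Klazar proved that the answer is always almost linear, and Valtr determined the two-letter patterns for which it is linear.

We give sharp bounds for every two-letter pattern with at least three runs. Alternations $abab\cdots$ of every length obey the same bounds in trees as in sequences. Two families of patterns gain a factor $\alpha(n)$ from branching, where $\alpha$ is the inverse Ackermann function. One of them grows like $n\alpha^2(n)$, a rate that no two-letter pattern has in sequences. For patterns over arbitrary alphabets, we prove that branching gains at most a polynomial in $\alpha(n)$.

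## 1 Introduction

The lower envelope of $n$ functions on a line, any two of which cross a bounded number of times, is described by a sequence without long alternations $a\cdots b\cdots a\cdots b\cdots$. This observation is the origin of the theory of Davenport–Schinzel sequences [DS65]. Suppose instead that each function is defined on a path in a tree, such as a network or a branching time line. The envelope is then described by a *colored tree* in which no path carries a long alternation.

How much larger can such a tree be than a sequence? The restriction on trees is weaker in one essential respect. Two colors may run together along a path and come apart below it, and no single path sees what both do after they part.

### 1.1 Notation and Terminology

A *pattern* $u$ is a finite sequence, with length $|u|$ and $\|u\|$ distinct letters. A *run* is a maximal stretch of equal letters. A sequence *contains* $u$ if it has a subsequence equal to $u$ up to an injective renaming of letters, and *avoids* $u$ otherwise. It is *$k$-sparse* if any $k$ or fewer consecutive terms are distinct.

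Let $\mathrm{Ex}(u,n)$ be the maximum length of a $\|u\|$-sparse sequence on at most $n$ letters that avoids $u$. Let $\lambda_s(n)$ be this function for the alternation of length $s+2$, and put
$$\gamma_u(n)=\max_{n'\le n}\mathrm{Ex}(u,n')/n'.$$

A vertex-colored tree is $k$-sparse, or avoids $u$, if the color sequence of each of its paths, in either direction, has that property. A *tripod* is a vertex $v$ together with three vertices that lie in different components of $T-v$ and share a color different from that of $v$. Tripods must be excluded, as a two-colored star shows. Following Klazar [K99], define
$$\mathrm{Ex}_T(u,n)=\max\{|V(T)| : T\text{ has at most }n\text{ colors, is }\|u\|\text{-sparse and tripod-free, and avoids }u\}.$$

We use the following form of Ackermann's function. Set $W_0(j)=W_i(1)=1$ and
$$W_i(j)=W_i(j-1)+W_{i-1}\big(2^{W_i(j-1)}\big)\qquad(i\ge1,\ j\ge2).$$
Let $\alpha(n)=\min\{i: W_i(3)>\log_2 n\}$. This agrees with the usual definitions up to an additive constant, and $\alpha(n^{O(1)})\le\alpha(n)+O(1)$. Implied constants may depend on $u$.

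### 1.2 A Short History of $\mathrm{Ex}$ and $\mathrm{Ex}_T$

Two-letter patterns in sequences are well understood. Szemerédi [S74] proved $\lambda_s(n)=O(n\log^* n)$. The work of Hart and Sharir [HS86], Agarwal, Sharir and Shor [ASS89], Nivasch [N10] and Pettie [P12] gives
$$\lambda_3(n)=\Theta(n\alpha(n)),\qquad \lambda_4(n)=\Theta(n2^{\alpha(n)}),\qquad \lambda_5(n)=\Theta(n\alpha(n)2^{\alpha(n)}),$$
$$\lambda_s(n)=n\,2^{\alpha^t(n)/t!\,\pm\, O(\alpha^{t-1}(n))}\qquad(s\ge6,\ t=\lfloor (s-2)/2\rfloor).\tag{1}$$

Adamec, Klazar and Valtr [AKV92] proved that for every $k$,
$$\mathrm{Ex}(a^kb^ka^kb^k,n)=O(n).\tag{2}$$
They also showed that only a constant factor is lost by shortening the outer runs of a pattern to length one and the inner runs to length at most two. Together with Pettie's bounds on doubled sequences [P15], this shows that *every* two-letter pattern with $s+2\ge5$ runs obeys the bounds stated above for $\lambda_s$. In sequences, only the number of runs matters.

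Less is known for trees. Klazar [K99] determined $\mathrm{Ex}_T(abab,n)$ exactly and proved that $\mathrm{Ex}_T(u,n)$ is almost linear for every $u$; see also his survey [K02]. Valtr proved that $a^kb^ka^k$ is linear [V99]. In [V03] he studied two models of Davenport–Schinzel trees and decided, in each, which two-letter patterns are linear. To our knowledge, the growth rates of the nonlinear patterns have not been determined in general.

### 1.3 New Results

Call a two-letter pattern *padded* if its second run and its second-to-last run both have length at least two.

**Theorem 1.1.** *Let $u$ be a two-letter pattern with $s+2\ge3$ runs, and let $t=\lfloor(s-2)/2\rfloor$. Then*
$$
\mathrm{Ex}_T(u,n)=\begin{cases}
\Theta(n) & s=1,\text{ or } s=2\text{ and }u\text{ is not padded},\\
\Theta(n\alpha(n)) & s=2\text{ and }u\text{ is padded},\\
\Theta(n\alpha(n)) & s=3\text{ and }u\text{ is not padded},\\
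\Theta(n\alpha^2(n)) & s=3\text{ and }u\text{ is padded},\\
\Theta(n2^{\alpha(n)}) & s=4,\\
\Theta(n\alpha(n)2^{\alpha(n)}) & s=5,\\
n\,2^{\alpha^t(n)/t!\,\pm\, O(\alpha^{t-1}(n))} & s\ge6.
\end{cases}
$$

The division into linear and nonlinear patterns is Valtr's, and we claim no novelty for it. It falls out of our proofs, so we include it.

Over larger alphabets the function $\mathrm{Ex}(u,n)$ is itself usually unknown. Nevertheless, the tree problem reduces to it.

**Theorem 1.2.** *For every pattern $u$ with $\|u\|\ge2$ and $|u|\ge3$,*
$$\mathrm{Ex}_T(u,n)=O\big(n\,\gamma_u(n)\,\alpha^{|u|-3}(n)\big).$$

By Theorem 1.1, the patterns $abbaab$ and $abbaabba$ show that at least one factor $\alpha(n)$ is necessary. We do not determine the best exponent.

### 1.4 Organization

Section 2 explains the ideas. Section 3 sets up the decomposition of a colored tree. Section 4 introduces *pieces* and proves Theorem 1.2. Section 5 gives recurrences for orders 4 and 5, and Section 6 completes the upper bounds of Theorem 1.1. The lower bounds are in Section 7, and open problems in Section 8.

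## 2 An Overview of the Proof

After rooting the tree, we split the colors into $O(n)$ *symbols*, each lying on a vertical path. We then choose ever sparser sets of marked vertices, closed under lowest common ancestors. The marks of one level cut a symbol into a first part, some middle parts and a last part. As in [HS86, ASS89, N10], these parts avoid shorter patterns, which leads to recurrences of Ackermann type.

Those recurrences alone are too weak, both for odd $s$ and for patterns with long runs. Pettie [P12] overcame the first difficulty in sequences by showing that two symbols meeting in a block are usually *nested*, that is, surrounded as in $ab\cdots ba$. In a tree, two symbols may part just below their meeting place, so nesting seems unavailable.

We recover it from the fact that the paths between consecutive marks, over all levels, form a laminar family. Each symbol breaks into *pieces*, one for each maximal such path that it spans and occurs in. Overlapping pieces are automatically nested. On average a symbol has only $\alpha^{O(1)}(n)$ pieces, and all pieces lie on a fixed family of disjoint paths, where the theory of sequences applies. The number of pieces is where trees differ from sequences, and it accounts for the extra factor $\alpha(n)$.

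Pieces play the role of the quills in [P12]. A polynomial bound on the exceptions to nesting, and the device of treating single and repeated occurrences separately, appear for sequences in [P15]. Our first construction in Section 7 is a form of those of Tarjan [T75] and Hart and Sharir [HS86]. The second iterates it, much as [P15] builds sequences of length $n\alpha^k(n)$.

## 3 Basic Upper Bounds

### 3.1 From Colors to Symbols

A path in a rooted tree is *vertical* if one end is an ancestor of the other.

**Lemma 3.1.** *Let $T$ be a 2-sparse, tripod-free tree with at least two vertices and at most $n$ colors. Then $T$ has at most $2n-2$ leaves. If $T$ is rooted, its color classes can be split into at most $4n$ sets, each contained in a vertical path, so that the paths belonging to one color are vertex-disjoint.*

*Proof.* Let $T_c$ be the smallest subtree containing the vertices of color $c$. A vertex of $T_c$ with another color has degree exactly two in $T_c$, since there is no tripod. Let $d'(v)$ be the degree of $v$ in the subtree of its own color.

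In any tree the quantities $2-\deg$ sum to 2. Applying this to $T$ and to every $T_c$ gives
$$\sum_v\big(\deg_T v-d'(v)\big)\le 2n-2.$$
All terms are nonnegative. The edge from a leaf to its neighbor $p$ is not in the subtree of $p$'s color, so it contributes 1 to the term of $p$. This bounds the number of leaves.

Now split each $T_c$ into disjoint vertical paths. Their number is one plus the sum, over vertices with children in $T_c$, of the number of such children minus one. A vertex not colored $c$ contributes only if it is the top of $T_c$, and then it contributes 1. Summed over $c$, the total is at most $2n$ plus the number of leaves of $T$. ∎

From now on, root $T$, add a new root above it, and move the color of each old vertex to the edge joining it to its parent. A *symbol* is a nonempty set of edges, its *occurrences*, that lie on a vertical path. Its *track* is the shortest such path. Lemma 3.1 partitions the edges into at most $4n$ symbols, and symbols of the same color have edge-disjoint tracks.

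In Sections 3–6, patterns are always read *upward* along vertical paths, with symbols as letters.

### 3.2 Marks, Segments and Systems

Fix $d=\max\{5,|u|\}$ and $c=2^{d+1}$. Let $M_0$ be a set of $m_0$ vertices that includes the root, the leaves and the branching vertices. Put $m_h=2^{-dh}m_0$.

**Lemma 3.2.** *There are sets $M_0\supseteq M_1\supseteq\cdots$, each closed under lowest common ancestors, such that $|M_h|\le m_h$ and every vertical path disjoint from $M_{h+1}$ has fewer than $c$ vertices in $M_h$.*

*Proof.* Regard $M_h$ as a tree under the ancestor relation. Repeatedly select a deepest vertex whose remaining subtree has at least $c$ vertices, and remove that subtree. At most $|M_h|/c$ vertices are selected, and a vertical path without selected vertices has fewer than $c$ vertices. Let $M_{h+1}$ be the closure of the selected set under lowest common ancestors, which at most doubles its size. ∎

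A *level-$h$ segment* is the path from a vertex of $M_h$ to its nearest proper ancestor in $M_h$. By closure, segments of one level are edge-disjoint. Each is a union of segments of any given lower level. Thus **two segments are either edge-disjoint or one contains the other**. The level-0 segments cover all edges.

A *level-$h$ system* $S$ is a collection of disjoint symbols such that every occurrence lies in a level-$h$ segment, and no symbol occurs twice in one such segment. Write $|S|$ for the number of occurrences. In statements about systems, $n$ is the number of symbols.

The system has *width at most $w$* if no track has an interior vertex in $M_{h+w}$. By Lemma 3.2, width at most 1 implies $|S|\le cn$.

A symbol *encloses* a segment if it has an occurrence below the segment's lower end and another above its upper end.

**Lemma 3.3.** *In a level-$h$ system, if an occurrence is neither the lowest nor the highest of its symbol, then the symbol encloses the level-$h$ segment containing it.*

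*Proof.* Let the segment run from $x$ up to $y$. Higher occurrences are above $y$. A lower occurrence lies in another segment, whose upper end $x'\in M_h$ is below the given occurrence. The lowest common ancestor of $x$ and $x'$ is in $M_h$, lies on our segment, and is not $y$. So it is $x$, and the lower occurrence is below $x$. ∎

### 3.3 Classes of Systems

An *$(r,s)$-formation* in a level-$h$ system consists of $r$ symbols and vertices $p_1,\dots,p_s\in M_h$, in upward order on a vertical path. Each of the symbols must occur in each of the $s+1$ *zones*: below $p_1$, between each $p_l$ and $p_{l+1}$, and above $p_s$.

Let $\delta_s=abbaabb\cdots$ be the pattern with $s+2$ runs whose outer runs have length one and whose inner runs have length two. We use four classes of systems. Each has an *exponent*, used in Section 3.5.

| Class | Condition | Exponent |
|---|---|---|
| $\mathcal F_{r,s}$ | no $(r,s)$-formation | $s$ |
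| $\mathcal D_s$ | avoids $\delta_s$ | $s$ |
| $\mathcal E$ | avoids $abaabba$ | 3 |
| $\mathcal P$ | in $\mathcal F_{2,5}$, with no alternation of length 7 lying in seven different level-$h$ segments | 5 |

All four classes are closed under deleting occurrences. A system is *flat* if its tracks lie within a family of edge-disjoint vertical paths, each a union of level-$h$ segments.

**Lemma 3.4.** *Let $S$ be a level-$h$ system.*

1. *If $S\in\mathcal F_{r,s}$ with $s\in\{1,2\}$, then $|S|\le sn+(r-1)m_h$.*
2. *If $S$ avoids $abaab$, in particular if $S\in\mathcal D_1$, then $|S|\le3n+m_h$.*
3. *If $S$ is flat and avoids $aabbaabb$, then $|S|=O(n+m_h)$.*

*Proof.* (1) For $s=1$, charge every occurrence but the highest of its symbol to the upper end of its segment. No vertex is charged $r$ times. For $s=2$, Lemma 3.3 shows that a segment holds fewer than $r$ occurrences that are neither lowest nor highest.

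(2) Suppose two symbols occur in a segment, and each has one lower and two higher occurrences. Let $b$ be the one whose highest occurrence is higher, and $a$ the other. Take a lower $a$, the $b$ in the segment, two higher $a$'s and the highest $b$. They spell $abaab$. So, apart from three occurrences per symbol, each segment holds at most one occurrence.

(3) Read the sequence along each path of the family. The second letter of an immediate repetition is the first letter of its segment. Deleting at most $m_h$ letters in total therefore makes all these sequences 2-sparse, and (2) of Section 1.2 applies to each. ∎

### 3.4 Cutting a System

Let $S$ be a level-$h$ system and $g>h$. A symbol is *global* if its track has an interior vertex in $M_g$, and *local* otherwise. These vertices cut a global symbol into a *first* (lowest) part, a *last* part, and zero or more nonempty *middle* parts.

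Regarded as new symbols, the parts of each kind form a level-$h$ system of width at most $g-h$. Each middle part lies in a level-$g$ segment enclosed by its symbol. The middle parts form a flat system. So do the last parts, since the paths leading from the vertices of $M_g$ up to the next such vertex, or to the top of $M_h$, are edge-disjoint.

The *contraction* $\hat S$ keeps one occurrence from every middle part, under its original symbol. It is a level-$g$ system and belongs to each of our classes that contains $S$.

**Lemma 3.5.**

1. *If $S\in\mathcal F_{r,s}$ and $s\ge3$, the first parts and the last parts each form a system in $\mathcal F_{r,s-1}$. The middle parts form one in $\mathcal F_{r,s-2}$.*
2. *Let $S\in\mathcal D_s$ with $s\ge2$. Delete the highest occurrence of each first part, the lowest of each last part, and both from each middle part. The first and last parts then form systems in $\mathcal D_{s-1}$. If $s\ge3$, the middle parts form one in $\mathcal D_{s-2}$.*
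3. *If $S\in\mathcal E$, the first parts avoid $abaab$ once their highest occurrences are deleted, and the last parts avoid $abbaab$.*

*Proof.* Parts that make a formation, or a two-letter pattern with at least three runs, have tracks sharing an edge $e$. The mark bounding such a part from above, if any, is the first vertex of $M_g$ above $e$. The mark bounding it from below, if any, is a vertex of $M_g$ below $e$ with no other in between, and this is unique by closure. So the parts have the same bounding marks, and all their symbols occur beyond those marks.

In (1), add the bounding marks to the formation. In (2) and (3), use the deleted occurrence, if there is one, to double the outer run. Then add an occurrence of the other symbol beyond the mark. In every case we obtain the forbidden configuration in $S$. ∎

### 3.5 Rates

A class with exponent $e\le d$ has *rate* $(\rho_i)_{i\ge0}$ if, for all $h,i,j$, every level-$h$ system in the class of width at most $W_i(j)$ satisfies
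$$|S|\le\rho_i\,(n+j^e m_h).$$

For $i\ge1$ and $j\ge2$, the *standard cut* of such a system is at $g=h+W_i(j-1)$. Let $\hat n$ be the number of global symbols and put
$$B=\hat n+j^{e-1}m_h.$$

**Lemma 3.6.** *Let $\rho_i\ge c$ for all $i$. To prove that a class has rate $\rho$, it suffices to show that in every standard cut the global symbols have at most $\rho_iB$ occurrences. In doing so one may use two rules.*

1. *A subsystem of $\hat S$ that lies in a class of rate $\rho'$ has at most $\rho'_{i-1}B$ occurrences. This includes the class being treated, with $\rho'=\rho$.*
2. *A collection of at most $xB$ parts, lying in a class of rate $\rho'$ and exponent less than $e$, has at most $\rho'_i(x+1)B$ occurrences. For first parts, or for last parts, the bound is $\rho'_iB$.*

*Proof.* Use induction on $i$ and then on $j$. If $i=0$ or $j=1$, the width is 1 and $|S|\le cn$. Otherwise the local symbols have at most $\rho_i(n-\hat n+(j-1)^em_h)$ occurrences. Since $(j-1)^e+j^{e-1}\le j^e$, adding $\rho_iB$ gives the required bound.

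For rule 1, $\hat S$ has width at most $W_{i-1}(w)$ with $w=2^{g-h}$, and $w^dm_g=m_h$. Rule 2 is the definition of rate. ∎

## 4 Pieces

### 4.1 Pieces and Nesting

Consider the maximal segments, of any level, that a symbol encloses. They are edge-disjoint. The occurrences of the symbol in one of them, if there are any, form a *piece*, and the segment is the piece's *host*. By Lemma 3.3, every occurrence except the lowest and highest of its symbol belongs to exactly one piece. Let $\Phi(S)$ be the number of pieces.

An occurrence is *ordinary* if it belongs to a piece and is neither the lowest nor the highest in that piece. At most $2\Phi(S)+2n$ occurrences are not ordinary.

**Lemma 4.1.** *Suppose two symbols have ordinary occurrences in the same level-$h$ segment $\sigma$. They can be named $a,b$ so that a vertical path reads*
$$a\;\;b\;\;\sigma\;\;b\;\;a,$$
*where the five items lie in five different level-$h$ segments.*

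*Proof.* Both hosts contain $\sigma$, so one contains the other. Let $a$ have the larger host. The piece of $b$ has occurrences below and above $\sigma$, and these are inside the host of $a$. The symbol $a$ encloses its host. ∎

### 4.2 Counting Pieces

**Lemma 4.2.** *Let $S$ be a level-$h$ system of width at most $W_i(j)$ in a class with exponent $e$. Then $\Phi(S)\le\varphi_i(n+j^em_h)$, where*
$$\varphi_i=\begin{cases}O(i^{s-2})&\text{for }\mathcal F_{r,s},\ s\ge2,\\ O(i^{s-1})&\text{for }\mathcal D_s,\ s\ge1,\\ O(i)&\text{for }\mathcal E.\end{cases}$$

*Proof.* Call a system *scattered* if no segment enclosed by a symbol holds two of its occurrences. This property survives deleting occurrences, passing to parts, and contraction. Keeping one occurrence from every piece of $S$ gives a scattered system with $\Phi(S)$ occurrences. So it suffices to bound the rates of the scattered members of each class.

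In a scattered system every middle part is a single occurrence. The middle parts therefore contribute exactly $|\hat S|$. For both $\mathcal F_{r,s}$ and $\mathcal D_s$, Lemmas 3.5 and 3.6 give rates satisfying
$$\varphi_{s,i}=\varphi_{s,i-1}+2(\varphi_{s-1,i}+1).$$
The rates of $\mathcal F_{r,2}$ and $\mathcal D_1$ are constant by Lemma 3.4, which proves the first two bounds.

For $\mathcal E$, Lemmas 3.5(3) and 3.4(2,3) bound the first and last parts by $O(B)$. Hence $\varphi_i=\varphi_{i-1}+O(1)$. ∎

### 4.3 Orders 2 and 3

**Lemma 4.3.** *The classes $\mathcal D_2$ and $\mathcal E$ have rate $O(i)$, and $\mathcal D_3$ has rate $O(i^2)$.*

*Proof.* A system in any of these classes avoids $abbaabba$. Regard its pieces as symbols. They form a flat system, since each lies in a maximal segment.

Suppose two pieces spell $aabbaabb$. Their hosts overlap, so they belong to different symbols, and one host contains the other. Rename the symbols so that $a$ has the larger host. Under either naming the two pieces contain $bbaabb$. Since $a$ encloses its host, $S$ contains $abbaabba$, a contradiction.

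Lemma 3.4(3) now gives $|S|=O(\Phi(S)+n+m_h)$, and Lemma 4.2 finishes the proof. ∎

### 4.4 Proof of Theorem 1.2

Let $M_0$ consist of the root, the leaves and the branching vertices, so $m_0=O(n)$. A *cell* is a nonempty intersection of a symbol with a level-0 segment. Form a level-0 system $S$ by keeping one edge from every cell. It has width at most $W_i(3)$ for $i=\alpha(m_0)$.

We claim that $S\in\mathcal F_{\|u\|,|u|-1}$. The tracks in a formation share an edge, so its symbols have different colors. Taking the successive letters of $u$ from the successive zones would give a vertical path containing $u$. This proves the claim, and Lemma 4.2 gives $\Phi(S)=O(n\alpha^{|u|-3}(n))$.

The maximal segments partition the edges into vertical paths. Every host lies in one of them. Hence the number of pairs (color, path on which it appears) is at most $\Phi(S)+8n$. Each path carries a $\|u\|$-sparse sequence avoiding $u$, so its length is at most $\gamma_u(n)$ times its number of colors. Summing over the paths proves the theorem. ∎

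## 5 Recurrences for Orders 4 and 5

The factor lost in Theorem 1.2 is negligible for $s\ge6$, but not for $s=4,5$. We treat formations first and then the doubled patterns. All recurrences start from the value $c$ at $i=0$.

**Recurrence 5.1.** *The classes $\mathcal F_{2,s}$, $s\le4$, have rates $\mu_{s,i}$, and $\mathcal P$ has rate $\mu_{5,i}$, where $\mu_{1,i}=1$, $\mu_{2,i}=2$ and*
$$\mu_{s,i}=2\mu_{s-1,i}+\mu_{s-2,i}(\mu_{s,i-1}+1)\qquad(s=3,4),$$
$$\mu_{5,i}=2\mu_{4,i}+2(\mu_{5,i-1}+1)+\mu_{3,i}\cdot O(i^3).$$
*Consequently $\mu_{3,i}=O(i)$, $\mu_{4,i}=O(2^i)$ and $\mu_{5,i}=O(i2^i)$.*

*Proof.* The cases $s\le4$ follow from Lemmas 3.4(1), 3.5(1) and 3.6.

Let $S\in\mathcal P$. Its first and last parts contribute at most $2\mu_{4,i}B$. Call a middle part ordinary if its representative is ordinary in $\hat S$. By Lemma 4.2, only $O(i^3)B$ middle parts are not ordinary. They lie in $\mathcal F_{2,3}$ and give the last term.

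There are at most $\mu_{5,i-1}B$ ordinary parts, and we claim that they lie in $\mathcal F_{2,2}$. Two of them making a $(2,2)$-formation would lie in one level-$g$ segment $\sigma$. Name them as in Lemma 4.1, applied to $\hat S$. The three zones supply $aba$ inside $\sigma$. Then $ab\,aba\,ba$ is an alternation in seven different level-$h$ segments, which $\mathcal P$ forbids. The claim gives the middle term.

To solve the recurrences for $s=4,5$, divide by $2^i$ and sum. ∎

**Recurrence 5.2.** *The classes $\mathcal D_4$ and $\mathcal D_5$ have rates satisfying*
$$\eta_{4,i}=\eta_{4,i-1}+O(i^2)+O(\mu_{4,i-1}),$$
$$\eta_{5,i}=\eta_{5,i-1}+O(\eta_{4,i})+O(\mu_{5,i-1})+O(i^5).$$
*Consequently $\eta_{4,i}=O(2^i)$ and $\eta_{5,i}=O(i2^i)$.*

*Proof.* Let $S\in\mathcal D_s$ with $s\in\{4,5\}$. By Lemmas 3.5(2) and 4.3, the first and last parts account for the second term of each recurrence. The middle parts consisting of one occurrence contribute at most $|\hat S|\le\eta_{s,i-1}B$.

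Call the other middle parts *thick*, and let $S^*\subseteq\hat S$ consist of their representatives. We claim that $S^*\in\mathcal F_{2,s}$. In a formation of $S^*$, each zone holds a whole thick part of each symbol. In the top zone, let $y$ be the symbol whose part ends higher, and $x$ the other. That zone contains $xxy$. Going down, take $yy$, $x x$, and so on from successive zones, and one letter from the bottom zone. This spells $\delta_s$, proving the claim.

For $s=5$, an alternation of $S^*$ in seven different level-$g$ segments also gives $\delta_5$, so $S^*\in\mathcal P$. In both cases there are at most $\mu_{s,i-1}B$ thick parts.

If $s=4$, the middle parts avoid $aabbaabb$, since a $b$ below and an $a$ above would complete $\delta_4$. By Lemma 3.4(3), the thick parts contribute $O(\mu_{4,i-1})B$.

If $s=5$, consider the thick parts that are ordinary in $S^*$. By Lemma 4.1, two of them in one level-$g$ segment $\sigma$ are surrounded as in $a\,bb\,\sigma\,bb\,a$. They cannot contain $aabbaa$, as that would complete $\delta_5$. So they avoid $aabbaabb$ under either naming, and contribute $O(\mu_{5,i-1})B$.

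The remaining thick parts number $O(i^3)B$ by Lemma 4.2. With their ends deleted they lie in $\mathcal D_3$, so they contribute $O(i^5)B$. ∎

## 6 The Upper Bounds of Theorem 1.1

For $s\ge6$, combine Theorem 1.2 with the bound (1), which holds for $\mathrm{Ex}(u,n)$ as recalled in Section 1.2. Since $t\ge2$, the polynomial in $\alpha(n)$ is absorbed by the error term.

Let $s\le5$, and let $k\ge2$ bound the run lengths of $u$. The tree avoids both $u$ and its reverse. So if $u$ is not padded, we may assume that its second run has length one.

Obtain $u^\circ$ by shortening the outer runs of $u$ to length one and the inner runs to length at most two. Systems avoiding $u^\circ$ have the following rates.

| Pattern | Class | Rate $\rho_i$ |
|---|---|---|
| $s=1$, or $s=2$ not padded | avoids $abaab$ | $O(1)$ |
| $s=2$ padded | $\mathcal D_2$ | $O(i)$ |
| $s=3$ not padded | $\mathcal E$ | $O(i)$ |
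| $s=3$ padded | $\mathcal D_3$ | $O(i^2)$ |
| $s=4$ | $\mathcal D_4$ | $O(2^i)$ |
| $s=5$ | $\mathcal D_5$ | $O(i2^i)$ |

It remains to pass from systems to colored trees while losing only a constant factor. The argument adapts the one used for order 5 in [P12].

**Choosing the marks.** Let the tree have $N$ edges and $n$ colors. Since $u$ is contained in an alternation, Szemerédi's bound gives $\mathrm{Ex}(u,x)=O(x\log 2x)$. The tree consists of $O(n)$ unbranched paths, so $N=n^{O(1)}$.

Put $i=\alpha(N+1)\le\alpha(n)+O(1)$. Choose an integer $\rho\ge\rho_i$ of the order shown in the table, larger than a sufficiently large constant, and with $\rho\ge2^i$ if $s=5$. Let $L=\rho^2$. Choose $M_0$ so that every level-0 segment has at most $L$ edges and
$$m_0=O(n)+N/L.$$

**Counting cells.** Define cells and $S$ as in Section 4.4. Delete the lowest $k$ and highest $k$ occurrences of each symbol of $S$, and keep every $k$th of the rest. A copy of $u^\circ$ in the result would expand to a copy of $u$ in $S$. Therefore
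$$|S|=O(\rho(n+m_0)).$$

**Three kinds of cell.** Call a cell *thin* if it has fewer than $k$ edges. Let $S^*\subseteq S$ represent the other cells. Such a cell is *good* if:

- $s\le4$ and its representative is neither the lowest nor the highest of its symbol in $S^*$; or
- $s=5$ and its representative is ordinary in $S^*$.

Otherwise it is *bad*. Let $\beta$ be the number of bad cells. If $s\le4$, then $\beta=O(n)$. If $s=5$, then $\beta=O(i^{|u|}(n+m_0))$ by Lemma 4.2, because $S^*\in\mathcal F_{2,|u|-1}$. In both cases
$$\beta\log L=O(\rho(n+m_0)).$$

The good cells in one level-0 segment $\sigma$ avoid $a^kb^ka^kb^k$. For $s\le4$, a copy would extend to six runs of length $k$. For $s=5$, Lemma 4.1 surrounds the two cells as in $a^kb^k\sigma b^ka^k$, and a copy would give seven runs.

**The length of a segment.** Project the sequence on $\sigma$ onto each of the three kinds of cell. The number of runs in a projection is:

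- $O(1)$ per thin cell, trivially;
- $O(1)$ per good cell, by (2);
- $O(\log L)$ per bad cell, by Szemerédi's bound.

Any $\mathrm{Ex}(u,3)+1$ consecutive edges of $\sigma$ involve at least four symbols. Two of these are of the same kind, so a new run of some projection begins among these edges. Thus the length of $\sigma$ is at most a constant times the number of runs in its three projections.

Summing over all segments,
$$N=O(|S|+\beta\log L)=O(\rho(n+m_0))=O(\rho n+N/\rho).$$
The implied constant does not depend on $\rho$. For $\rho$ large enough we conclude that $N=O(\rho n)$. ∎

## 7 Lower Bounds

A path colored by an order-$s$ Davenport–Schinzel sequence avoids every pattern with $s+2$ runs. Hence $\mathrm{Ex}_T(u,n)\ge\lambda_s(n)\ge n$. This gives all the lower bounds of Theorem 1.1 except those for padded patterns with $s\in\{2,3\}$.

### 7.1 Layouts and Grafting

A *$j$-layout* is a rooted tree in which every node holds a list of distinct symbols, subject to these conditions:

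- Every internal node has at least two children, and the root's list is empty.
- Every leaf holds exactly $j$ symbols.
- The nodes holding a symbol lie on a vertical path and include a leaf.

The *word* of a leaf is the concatenation of the lists from that leaf to the root. We describe its restrictions to two symbols by regular expressions. Two properties will be used.

**(L)** If $a$ precedes $b$ in a leaf, the word of that leaf restricts to a member of $ab^+a^*$.

**(R)** The symbols are linearly ranked, and each leaf lists its symbols in decreasing rank. If $a$ outranks $b$, every word restricts to a member of $a^*b^*a^*$ or $b^*ab^*a^*$.

Let $X$ be a $y$-layout and $Y$ a $(j-1)$-layout with $y$ leaves. The *graft* $X\ltimes Y$ is the following $j$-layout. For each leaf $v$ of $X$, take a copy of $Y$ on fresh symbols and identify its root with $v$, keeping the list of $v$. Then put the $l$th symbol of $v$ at the front of the $l$th leaf of the copy, for each $l$.

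**Lemma 7.1.** *In $X\ltimes Y$ the following hold.*

1. *If $a$ comes from $X$ and $b$ from a copy of $Y$, every word restricts to a member of $a^*b^*a^*$.*
2. *If $Y$ has (L), so does $X\ltimes Y$.*
3. *If $X$ has (L) and (R), pairs of symbols from $X$ still satisfy the condition on words in (R).*

*Proof.* Within a copy of $Y$, a symbol of $X$ can occur only at the front of a leaf and at the root, where $Y$ has no symbols. This proves (1) and (2).

On the symbols of $X$, a new word is the old word of a leaf $v$, preceded by one symbol of $v$. If $v$ holds just one of $a,b$, this at most repeats the first letter of the restriction, which preserves the condition. If $v$ holds both, with $a$ outranking $b$, the restriction is a member of $ab^+a^*$ preceded by at most one letter. This also satisfies the condition. ∎

### 7.2 Layouts of Orders 2 and 3

Let $Z_j$ be the $j$-layout consisting of a root and two leaves. Set
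$$U(0,j)=V(0,j)=Z_j,\qquad U(i,0)=V(i,0)=Z_0.$$

For $i,j\ge1$, let $y$ be the number of leaves of $U(i,j-1)$ and define
$$U(i,j)=U(i-1,y)\ltimes U(i,j-1).$$
By induction, every symbol of $U(i,j)$ occurs $i+1$ times. Rank the symbols of $U(i-1,y)$ above all others, keeping the rankings within each constituent. Symbols of different copies share no word, so Lemma 7.1 shows that $U(i,j)$ has (L) and (R). In particular, **no word of $U(i,j)$ contains $abbab$.**

To define $V(i,j)$ for $i,j\ge1$, let $z$ be the number of leaves of $V(i,j-1)$, and let $y$ be the number of symbols of $U(i,z)$. Start with $V(i-1,y)$ and do the following at each leaf $v$.

1. Take a fresh copy of $U(i,z)\ltimes V(i,j-1)$.
2. Rename the $y$ symbols coming from $U(i,z)$ by the symbols of $v$, so that rank *increases* along the list of $v$.
3. Empty the list of $v$ and identify $v$ with the root of the copy.

Each symbol of $V(i-1,y)$ loses one occurrence and gains $i+2$. By induction, every symbol of $V(i,j)$ occurs $\binom{i+2}{2}$ times.

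**Lemma 7.2.** *The layout $V(i,j)$ has (L), and none of its words contains $abbaba$.*

*Proof.* Use induction. A leaf holds one symbol of $V(i-1,y)$, at its front, so (L) follows as in Lemma 7.1(2).

A pair from one copy of $V(i,j-1)$ is covered by induction, and symbols from different copies share no word. A pair with exactly one symbol from $V(i-1,y)$ has at most three runs in any word.

Now let $p,q$ both come from $V(i-1,y)$, and consider a word passing through its leaf $v$. If $v$ held at most one of them, only the length of the first run has changed. This cannot create $abbaba$, whose first run has length one.

Suppose $v$ held both, with $p$ before $q$. By (L), the part of the word above $v$ restricts to a member of $q^*p^*$. Since $q$ outranks $p$ in the attached copy, Lemma 7.1(3) puts the part below $v$ in $q^*p^*q^*$ or $p^*qp^*q^*$. The whole restriction therefore lies in
$$q^*p^*q^*p^*\qquad\text{or}\qquad p^*qp^*q^*p^*.$$
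It has at most five runs, and if it has five, the second has length one. ∎

### 7.3 From Layouts to Colored Trees

Replace each node of a layout by a path that reads, from the bottom, one vertex of a private color followed by the node's list. Join the top of this path to the private vertex of the parent. The result is 2-sparse. It is tripod-free because every color lies on a path.

Suppose a path contains a two-letter pattern with at least four runs. The stretch between the outermost $a$'s is vertical, and so is the stretch between the outermost $b$'s. These stretches share an edge, so the pattern lies on a vertical path, read upward or downward.

If $u$ is padded, both $u$ and its reverse contain $abbab$ when $s=2$, and $abbaba$ when $s=3$. So the tree made from $U(i,1)$, respectively $V(i,1)$, avoids $u$. If the layout has $\ell$ leaves, this tree has at most $3\ell$ colors. It has at least $(i+1)\ell$, respectively $\binom{i+2}{2}\ell$, vertices.

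It remains to relate $i$ to $\alpha$. Use the Ackermann hierarchy
$$A_0(x)=4^x,\qquad A_{r+1}(x)=A_r^{(4x)}(2),$$
where the superscript denotes iteration. It satisfies $xA_r(x)\le A_r^{(2)}(x)$.

Let $\ell(i,j)$ and $\ell'(i,j)$ count the leaves of $U(i,j)$ and $V(i,j)$. Both equal 2 when $i=0$ or $j=0$. Otherwise
$$\ell(i,j)=y\,\ell(i-1,y)\quad\text{with } y=\ell(i,j-1),$$
$$\ell'(i,j)=y\,\ell'(i-1,y)\quad\text{with } y=z\,\ell(i,z),\ z=\ell'(i,j-1).$$
By induction, $\ell(i,j)\le A_i(j)$ and $\ell'(i,j)\le A_{i+1}(j)$ for $j\ge1$.

Given large $n$, take the largest $i$ with $3A_{i+1}(1)<n$. Then $i\ge\alpha(n)-O(1)$. Join $\lfloor(n-1)/(3\ell)\rfloor$ copies of the tree, on disjoint colors, under a root with one more color. This gives $\Omega(n\alpha(n))$ vertices for $s=2$ and $\Omega(n\alpha^2(n))$ for $s=3$, completing the proof of Theorem 1.1. ∎

## 8 Discussion and Open Problems

Our upper bounds use only upward paths. They therefore also settle the rooted problem in which only upward paths must avoid $u$. Theorem 1.1 holds there if "padded" is taken to mean that the second run has length at least two.

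The main question left open is the exponent in Theorem 1.2. For two-letter patterns with at most seven runs, branching gains at most one factor $\alpha(n)$. Is $\mathrm{Ex}_T(u,n)=O(n\,\gamma_u(n)\,\alpha(n))$ for every $u$? We also do not know which patterns on three or more letters are linear in trees. Finally, it is open whether the trees of Section 7 arise as lower envelopes of simple functions.
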